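\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Proof}{\noindent{\bf Proof. }}
\newcommand{\FBOX}{\hspace*{\fill}$\rule{0.17cm}{0.17cm}$\medskip}
\newcommand{\cC}{{\cal C}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cM}{{\cal M}}
\newcommand{\Est}{E_{\rm st}}
\newcommand{\rk}{{\rm rk}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\val}{val}

\begin{document}

\title{Cheapest packings of stable matchings\\ with ties and matroid constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fleiner, Frank and Kir\'aly showed how to find $\ell$ disjoint stable matchings of least total cost in a bipartite graph with strict preferences. We allow ties, under strong stability, super-stability or any mixture of the two, and we replace matchings by much more general choices. These include matroid constraints and gross substitutes valuations on both sides. We prove that the stable sets arise from certain cuts of a small digraph by solving an independent matroid intersection problem on each arc of the cut. This gives strongly polynomial algorithms for a cheapest stable set and for a cheapest packing of super-stable sets in the whole model. It also solves the cheapest packing problem for strongly stable sets whenever the matroid intersections have the integer decomposition property, as they do for $b$-matchings. The last condition is the exact border of tractability: for classes of matroids closed under minors, direct sums and parallel extensions, the problem is NP-hard as soon as the condition fails.
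\end{abstract}

\noindent{\bf Keywords}: stable matchings, ties, matroid intersection, packing and covering, network flows, complexity dichotomy

\section{Introduction}

Suppose that every node of a bipartite graph ranks the edges incident to it. If the rankings are strict, then a stable matching exists \cite{GS}, a cheapest one can be found by network flows \cite{ILG}, and a largest family of disjoint ones can be found in linear time \cite{GPNP}. The main theorem of Fleiner, Frank and Kir\'aly \cite[Theorem 7.1]{FFK} combines the two optimization problems: $\ell$ disjoint stable matchings of least total cost can be computed in strongly polynomial time. They also announce extensions of their poset method to the matroid kernels of Fleiner \cite{Fleiner}. Iwamasa, Matsuda, Morihira and Sumita \cite{IMMS} use potentials to minimize a convex function of the edge multiplicities of $\ell$ stable matchings. Faenza and Zhang \cite{FZ} find a single cheapest stable matching under quota-filling choice functions. None of these stable matching models allows indifference.

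With ties there are three notions of stability, due to Irving \cite{Irving}. A matching is weakly stable if no other edge is strictly better for both of its ends. It is strongly stable if no other edge is strictly better for one end and at least as good for the other. It is super-stable if no other edge is at least as good for both ends. Finding even one cheapest weakly stable matching is NP-hard \cite{MIIMM}, so only the last two notions are of interest here.

For one-to-one matchings, these two notions are well understood as long as a single matching is sought. The classes of strongly stable matchings form a distributive lattice \cite{Manlove} with a compact representation \cite{KPG}, and the weighted problems are polynomial \cite{Kunysz,HG}. Kamiyama \cite{Kam24} introduced non-uniform stability, where each edge is told which of the two notions applies to it. For two matroids with ties, the strongest result we know of is his recent algorithm \cite{Kam26} deciding whether a non-uniformly stable set exists. We are not aware of an earlier weighted result in that setting, or of an algorithm for packing strongly stable matchings even in the one-to-one case.

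We extend the theorem of \cite{FFK} to non-uniform stability. Each side may use any choice rule with ties whose tie-breakings are substitutable and size-monotone. Our main result, Theorem \ref{main}, minimizes a separable convex function of the multiplicities over all families of $\ell$ stable sets, and gives a min-max formula for the optimum. Its only further hypothesis is an integer decomposition property, which is automatic in several cases. In particular, we obtain strongly polynomial algorithms for
\begin{itemize}
\item a cheapest stable set, for instance for two arbitrary matroids with ties or two arbitrary gross substitutes valuations;
\item $\ell$ disjoint super-stable sets of least total cost, in the same generality;
\item $\ell$ disjoint strongly stable matchings or $b$-matchings of least total cost, also under nested quotas on both sides.
\end{itemize}
The last item contains both the theorem of \cite{FFK} (no ties) and the cheapest packing of perfect matchings of a bipartite graph (everything tied).

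Some hypothesis is unavoidable, since packing common bases of two matroids is hard \cite{BS}. Theorem \ref{dichotomy} shows that ours cannot be weakened for classes of matroids closed under minors, direct sums and parallel extensions: a single counterexample in such a pair of classes makes the problem NP-hard. It follows that, if ${\rm P}\ne{\rm NP}$, cheapest packings of stable sets can be found in polynomial time for exactly those classes for which cheapest packings of common bases can. The other features of the model are needed too. Already for $\ell=1$, the problem is NP-hard in non-bipartite graphs \cite{Feder}, and it is NP-hard without size-monotonicity \cite{EF}.

The idea of representing stable matchings by cuts, and packings by the level sets of a potential, is taken from \cite{FFK}. With ties, however, one element of the lattice may stand for exponentially many stable sets. These have different costs, and some of them may be disjoint. The new ingredient is Theorem \ref{structure}. It partitions the stable elements into blocks, each attached to one arc of a digraph, so that the admissible choices within a block depend neither on the cut containing its arc nor on the choices in other blocks. The same theorem describes the polytope of stable sets and yields packing and covering formulas with no decomposition hypothesis.

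\subsection{Notions and notation}

We write $X+e$ for $X\cup\{e\}$, $X-Y$ for set difference, and $\conv\cF$ for the convex hull of the incidence vectors of a set-system $\cF$. The {\bf load} of $k$ not necessarily distinct sets is the sum of their incidence vectors. A function $\{0,\dots,\ell\}\to{\bf Q}\cup\{+\infty\}$ is {\bf convex} if it is finite on an interval of integers, infinite elsewhere, and has non-decreasing differences on that interval. For a matroid rank function $r$, put $r(X\mid Y):=r(X\cup Y)-r(Y)$. The base polytope of a matroid $N$ is denoted by ${\bf B}(N)$.

We use the following theorems of Edmonds; see \cite[Chapters 41, 42, 46]{Schrijver}. Every integer vector of $k{\bf B}(N)$ is the load of $k$ bases. The convex hull of the common bases of $N_1$ and $N_2$ is ${\bf B}(N_1)\cap{\bf B}(N_2)$. For an integer $k$, the set $k{\bf B}(N_1)\cap k{\bf B}(N_2)$ meets every box with integer bounds in an integer polytope. We also use the fact that matroid union, weighted matroid intersection and minimum cost flow have strongly polynomial algorithms \cite{Schrijver}.

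\subsection{Choice rules and stable sets}

A {\bf choice rule} $\cC$ on a finite set $E$ assigns to each $A\subseteq E$ a non-empty system $\cC(A)$ of subsets of $A$, the best choices from the offer $A$. A weighting $w\in{\bf R}^E$ is {\bf generic} if distinct subsets have distinct weights. In this case $C^w(A)$ denotes the heaviest member of $\cC(A)$. We call $\cC$ {\bf regular} if
\begin{equation}\label{regular}
C^w(A)\cap A'\subseteq C^w(A')\quad\hbox{and}\quad |C^w(A')|\le|C^w(A)|
\end{equation}
for every generic $w$ and all $A'\subseteq A\subseteq E$. These rules were introduced by Bando, Imamura and Kawase \cite{BIK}, as path-independent correspondences obeying the law of aggregate demand. A rule is given by an oracle returning $C^w(A)$. The main examples are the following.
\begin{itemize}
\item An {\bf ordered matroid} is a matroid $M$ on $E$ with a ranking of $E$, ties allowed. Here $\cC(A)$ consists of the bases of $M|A$ that the greedy algorithm can produce.
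\item More generally, $\cC(A)$ may consist of the subsets of $A$ maximizing a gross substitutes (that is, M$^\natural$-concave) valuation \cite{MY,BIK}.
\item Every substitutable and size-monotone choice function \cite{Alkan,Fleiner} is a {\bf single-valued} regular rule.
\end{itemize}
A direct sum of regular rules is regular, so one rule can describe all agents on one side of a market.

A {\bf preference system} consists of two regular rules $\cC_1,\cC_2$ on $E$ and a set $S\subseteq E$. A set $K$ is {\bf acceptable} if $K\in\cC_1(K)\cap\cC_2(K)$. For such a $K$ and for $e\in E-K$, side $i$ {\bf refuses} $e$ if no member of $\cC_i(K+e)$ contains $e$, and it {\bf demands} $e$ if $K\notin\cC_i(K+e)$. The element $e$ is {\bf blocking} if neither side refuses it and, in addition, some side demands it or $e\in S$. An acceptable set with no blocking element is {\bf stable}. The union of the stable sets is denoted by $\Est$. There may be no stable set at all.

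The case $S=\emptyset$ is {\bf strong stability} and the case $S=E$ is {\bf super-stability}. For two ordered matroids the definition is that of \cite{Kam26}. For a bipartite graph with strict rankings it gives the usual stable matchings, whatever $S$ is. Finally, for $Z\subseteq E$ let
\[
\cF(Z):=\{X\in\cC_1(Z)\cap\cC_2(Z):\ S\cap Z\subseteq X\}.
\]

\section{Choice rules and matroids}

This section concerns a single choice rule. We first study rules whose best choices are the bases of a matroid, and then bring every regular rule to this form.

\subsection{Base rules}

Suppose that each $\cC(A)$ is the set of bases of a matroid $N(A)$ on $A$. Let $r_A$ be its rank function and put $\rk(A):=r_A(A)$. We call $\cC$ a {\bf base rule} if, for all $X,Y\subseteq A'\subseteq A$,
\begin{align}
r_A(X\mid Y)&\le r_{A'}(X\mid Y),\label{M1}\\
\rk(A')&\le\rk(A).\label{M2}
\end{align}
Inequality (\ref{M1}) says that $N(A)|A'$ is a quotient of $N(A')$. Define
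\[
R(A):=\{e\in E: r_{A+e}(e)=0\},\qquad T(A):=\{e\in E: r_{A+e}(e\mid A)=0\}.
\]
Clearly $A\cup R(A)\subseteq T(A)$, and $A\cap R(A)$ is the set of loops of $N(A)$. The map $T$ corresponds to the closure operator of \cite{BIK}.

\begin{lemma}\label{basic}
Let $\cC$ be a base rule and let $A'\subseteq A\subseteq E$.

\noindent{\bf (a)} $R(A')\subseteq R(A)$ and $T(A')\subseteq T(A)$. In $N(A)$, the set $A'$ spans $A\cap T(A')$.

\noindent{\bf (b)} If $A'$ spans $N(A)$, then $N(A')=N(A)|A'$, $R(A')=R(A)$ and $T(A')=T(A)$.

\noindent{\bf (c)} $A$ spans $N(T(A))$, and the set of loops of this matroid is $R(A)$. If $X\subseteq T(A)$, then $R(X)\subseteq R(A)$ and $T(X)\subseteq T(A)$.
\end{lemma}

\Proof By (\ref{M1}) we have $r_{A+e}(e)\le r_{A'+e}(e)$ and $r_{A+e}(e\mid A)\le r_{A+e}(e\mid A')\le r_{A'+e}(e\mid A')$. This proves (a). In particular, $A$ spans $N(T(A))$.

Suppose that $A'$ spans $N(A)$. By (\ref{M1}), the function $r_{A'}-r_A$ is non-decreasing on the subsets of $A'$. It is zero at $\emptyset$, and its value at $A'$ is $\rk(A')-\rk(A)\le0$. So it is identically zero, which is the first statement of (b). That statement also shows that $N(A)$ is a restriction of $N(T(A))$, and hence $A'$ spans $N(T(A))$. For $e\in T(A)$, therefore, both $N(A'+e)$ and $N(A+e)$ are restrictions of $N(T(A))$. Thus $e\in T(A')$, and $e\in R(A')$ holds exactly if $e\in R(A)$. Together with (a), this proves (b).

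Applying (b) to $A\subseteq T(A)$ gives $R(T(A))=R(A)$ and $T(T(A))=T(A)$. Now (c) follows from (a). \FBOX

\subsection{Adding vacancies}

The best choices of a regular rule may have different sizes. To even them out, let $Q$ be a set of $q:=|E|+1$ new elements, called {\bf vacancies}. A {\bf padding} of $X\subseteq E$ is a $q$-element set $X\cup Q'$ with $Q'\subseteq Q$. Every padding contains a vacancy.

For a regular rule, each $\cC(A)$ is a generalized matroid \cite{BIK}. Equivalently \cite{Tardos,MS}, the paddings of the members of $\cC(A)$ are the bases of a matroid $N^\circ(A)$ on $A\cup Q$. Let $r^\circ_A$ be its rank function. The {\bf padded rule} on $E\cup Q$ is defined by
\[
N(A\cup Q'):=N^\circ(A)|(A\cup Q')\qquad(A\subseteq E,\ Q'\subseteq Q).
\]
Every permutation of $Q$ is an automorphism of $N^\circ(A)$. So contracting a set $Y\subseteq A$ leaves a uniform matroid on $Q$, that is,
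\begin{equation}\label{padrank}
r^\circ_A(Y\cup Q')=\min\{r^\circ_A(Y)+|Q'|,\ r^\circ_A(Y\cup Q)\}.
\end{equation}

\begin{lemma}\label{pad}
The padded rule is a base rule. Its rank functions can be evaluated with the oracle for $\cC$.
\end{lemma}

\Proof Extend a generic $w$ by zero on $Q$. The heaviest bases of $N^\circ(A)$ are then the paddings of $C^w(A)$. A heaviest base meets each upper level set of $w$ in a maximal independent subset of it. With (\ref{padrank}), this shows how to evaluate ranks.

Let $Y\subseteq A'\subseteq A$ and $e\in A'-Y$. Put
\[
\alpha_A:=r^\circ_A(e\mid Y),\qquad \beta_A:=r^\circ_A(e\mid Y\cup Q),\qquad \mu_A:=r^\circ_A(Q\mid Y).
\]
If $w$ decreases in the order $Y$, $e$, $Q$, remaining elements, then $\alpha_A=1$ exactly if $e\in C^w(A)$. For the order $Y$, $Q$, $e$, remaining elements, $\beta_A=1$ exactly if $e\in C^w(A)$. For the order $Y$, $Q$, remaining elements, $\mu_A=q-|C^w(A)|$. The same weightings serve for $A'$, so (\ref{regular}) gives $\alpha_A\le\alpha_{A'}$, $\beta_A\le\beta_{A'}$ and $\mu_A\le\mu_{A'}$.

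By (\ref{padrank}), adding a new vacancy to $Y\cup Q'$ raises $r^\circ_A$ exactly if $|Q'|<\mu_A$. Adding $e$ raises it exactly if $\beta_A=1$, or if $\alpha_A=1$ and $|Q'|<\mu_A$. All these conditions pass from $A$ to $A'$. This proves (\ref{M1}) for single elements, and hence in general.

The rank of $N(A\cup Q')$ is $\min\{r^\circ_A(A)+|Q'|,q\}$, and $r^\circ_A(A)=|C^w(A)|$ for a positive generic $w$. Thus (\ref{M2}) follows from (\ref{regular}). \FBOX

\section{The digraph of a preference system}\label{digraph}

Pad both rules with the same set $Q$, and leave $S$ unchanged. The definition of stability applies verbatim to any two base rules.

\begin{claim}\label{padstable}
The stable sets of the padded system are the paddings of the stable sets of the original one.
\end{claim}

\Proof Let $\widehat K=K\cup Q'$ be acceptable in the padded system, so that $|\widehat K|\le q$. If $|\widehat K|<q$, there is a vacancy outside $\widehat K$. By (\ref{padrank}), adding it raises the rank on both sides, so it is blocking. Hence only sets of size $q$ can be stable.

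A set $\widehat K$ of size $q$ is acceptable exactly if $K$ is. In that case neither side demands a vacancy, so no vacancy is blocking. For $e\in E-K$, the matroid $N_i(\widehat K+e)$ is a restriction of $N_i^\circ(K+e)$, and by (\ref{M2}) it has the full rank $q$. So side $i$ refuses or demands $e$ at $\widehat K$ exactly if it does so at $K$. \FBOX

Until Theorem \ref{structure}, we work with two arbitrary base rules on a ground set $E$. An index $i$ on $N$, $r$, $\rk$, $R$ or $T$ refers to side $i$. If $K$ is acceptable, then by Lemma \ref{basic} it is a base of $N_i(T_i(K))$, and the loops of this matroid form $R_i(K)$. In particular, $K\cap R_i(K)=\emptyset$. Side $i$ refuses the elements of $R_i(K)$ and demands those outside $T_i(K)$. Hence an acceptable $K$ is stable if and only if
\begin{equation}\label{stable}
T_1(K)\cup R_2(K)=E,\qquad R_1(K)\cup T_2(K)=E,\qquad S\subseteq K\cup R_1(K)\cup R_2(K).
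\end{equation}

\subsection{Exchanging elements between two stable sets}

For stable sets $K$ and $L$, define
\[
K\vee L:=(K-R_2(L))\cup(L\cap R_1(K)),\qquad
K\wedge L:=(K-R_1(L))\cup(L\cap R_2(K)).
\]
These extend the usual lattice operations on stable matchings. They are not commutative, since ties are decided in favour of the first argument.

\begin{lemma}\label{exchange}
All stable sets have the same size. If $K$ and $L$ are stable, then so is $J:=K\vee L$, and
\[
R_1(J)=R_1(K)\cap R_1(L),\quad R_2(J)\supseteq R_2(K)\cup R_2(L),\quad T_2(J)\supseteq T_2(K)\cup T_2(L).
\]
The same holds for $K\wedge L$ with the two sides interchanged.
\end{lemma}

\Proof In $N_2(K\cup L)$, the elements of $K\cap R_2(L)$ are loops, so $J$ spans $K$. By (\ref{stable}) we have $L-R_1(K)\subseteq T_2(K)$, so $K$ spans $L-R_1(K)$. Hence $J$ spans $N_2(K\cup L)$, and (\ref{M2}) gives
\[
|J|\ge\rk_2(K\cup L)\ge\max\{|K|,|L|\}.
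\]
Symmetrically, $|L\wedge K|\ge\max\{|K|,|L|\}$. But $|J|+|L\wedge K|=|K|+|L|$. So the four sizes are equal, and $J$ is a base of $N_2(K\cup L)$. By Lemma \ref{basic}, $J\in\cC_2(J)$, and the two inclusions of the lemma hold.

Turning to side 1, let
\[
A:=T_1(K)\cap T_1(L),\quad R:=R_1(K)\cap R_1(L),\quad J':=L\cap R_1(K),\quad J'':=K-R_2(L).
\]
The sets $R$, $J'$ and $J''$ lie in $A$, the last one by (\ref{stable}). From (\ref{M1}) we get
\begin{align*}
r^1_A(J\mid R)&=r^1_A(J'\mid R)+r^1_A(J''\mid R\cup J')\\
&\ge r^1_{T_1(L)}(J'\mid R)+r^1_{T_1(K)}(J''\mid R\cup J')=|J'|+|J''|=|J|,
\end{align*}
because only loops are contracted in the second line. On the other hand, $\rk_1(A)\le\rk_1(T_1(K))=|K|=|J|$. So $J$ is a base of $N_1(A)$, and $R$ consists of loops of $N_1(A)$. By Lemma \ref{basic}, $J\in\cC_1(J)$, $T_1(J)\supseteq A$ and $R_1(J)=R_1(A)=R$.

The first two conditions of (\ref{stable}) now follow for $J$ from the same conditions for $K$ and $L$. For the third, let $e\in S-(R_1(J)\cup R_2(J))$. Then $e\notin R_2(K)\cup R_2(L)$. If $e\notin R_1(K)$, then $e\in K$, and so $e\in J''$. If $e\in R_1(K)$, then $e\notin R_1(L)$, hence $e\in L$ and $e\in J'$. \FBOX

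No element $e\in\Est$ is refused by both sides at a stable set $K$. Indeed, let $H$ be a stable set containing $e$. If $e\in R_1(K)$, then $e\in K\vee H$. So $e$ is outside $R_2(K\vee H)$, which includes $R_2(K)$. We may therefore define the {\bf phase} of $e\in\Est$ at $K$ by
\[
\theta_K(e):=\begin{cases}0&\hbox{if } e\in R_1(K),\\ 2&\hbox{if } e\in R_2(K),\\ 1&\hbox{otherwise.}\end{cases}
\]
All elements of $K$ have phase 1.

\begin{lemma}\label{phase}
For stable sets $K$ and $L$ we have $\theta_{K\vee L}=\max\{\theta_K,\theta_L\}$ and $\theta_{K\wedge L}=\min\{\theta_K,\theta_L\}$.
\end{lemma}

\Proof By symmetry and Lemma \ref{exchange}, it suffices to show that an element $e\in\Est$ outside $R_2(K)\cup R_2(L)$ is outside $R_2(K\vee L)$. Let $H$ be a stable set containing $e$. The stable set $H':=(H\vee K)\vee L$ still contains $e$, and $T_2(H')\supseteq K\cup L\supseteq K\vee L$. Lemma \ref{basic}(c) gives $R_2(K\vee L)\subseteq R_2(H')$, and $e\notin R_2(H')$. \FBOX

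The {\bf class} of a stable set $K$ consists of the stable sets $L$ with $\theta_L=\theta_K$. Let
\[
Z_K:=E-(R_1(K)\cup R_2(K)).
\]

\begin{lemma}\label{class}
The class of $K$ is $\cF(Z_K)$.
\end{lemma}

\Proof By (\ref{stable}), $S\cap Z_K\subseteq K\subseteq Z_K\subseteq T_1(K)\cap T_2(K)$. So $K\in\cF(Z_K)$ by Lemma \ref{basic}. Any $L\in\cF(Z_K)$ is acceptable by Lemma \ref{basic}(b), and it satisfies $R_i(L)=R_i(Z_K)=R_i(K)$ and $T_i(L)=T_i(Z_K)=T_i(K)$. Hence $L$ satisfies (\ref{stable}) and lies in the class of $K$.

Conversely, let $L$ be in the class of $K$. Then $L\subseteq Z_K\subseteq T_i(K)$ and $K\subseteq Z_L\subseteq T_i(L)$ for $i=1,2$. Lemma \ref{basic}(c) gives $R_i(L)=R_i(K)$, so $L\in\cF(Z_L)=\cF(Z_K)$. \FBOX

\subsection{Blocks and their pieces}

Call two elements of $\Est$ equivalent if they have the same phase at every stable set. The equivalence classes are the {\bf blocks}. A block $B$ is {\bf active} at $K$ if its phase $\theta_K(B)$ is 1. The {\bf pieces} of $B$ are the sets $L\cap B$, where $L$ is a stable set at which $B$ is active.

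\begin{lemma}\label{product}
The class of a stable set $K$ consists of all unions of one piece from each block active at $K$.
\end{lemma}

\Proof Let $\cF$ be the class of $K$. Each of its members is such a union by definition.

Call $Y\subseteq\Est$ a separator if $(K'-Y)\cup(K''\cap Y)\in\cF$ for all $K',K''\in\cF$. Interchanging $K'$ and $K''$ shows that the complement of a separator is a separator. Applying the definition twice shows the same for the intersection of two separators. For a stable set $L$ and $K',K''\in\cF$, Lemma \ref{phase} gives
\[
(K'\vee L)\wedge K''=\big((K'\vee L)-R_1(K'')\big)\cup\big(K''\cap R_2(K'\vee L)\big)=(K'-R_2(L))\cup(K''\cap R_2(L)).
\]
This stable set has phase $\min\{\max\{\theta_K,\theta_L\},\theta_K\}=\theta_K$. So $R_2(L)\cap\Est$ is a separator, and by symmetry so is $R_1(L)\cap\Est$. Every block is an intersection of such sets and their complements, so it is a separator. Consequently, the intersections of a member of $\cF$ with the different blocks can be chosen independently.

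It remains to show that every piece $L\cap B$ of a block $B$ active at $K$ occurs within $\cF$. The set $(L\vee K)\wedge K$ belongs to $\cF$. Since $B$ is active at $K$, at $L$ and at $L\vee K$, both operations preserve the intersection of their first argument with $B$. So this set meets $B$ in $L\cap B$. \FBOX

\subsection{Stable sets and cuts}

Assume that a stable set exists. The digraph $D$ has nodes $s$ and $t$, and two nodes $u_B,v_B$ for each block $B$. It has a {\bf block arc} $a_B:=u_Bv_B$ for each $B$. For a stable set $K$, let
\[
V(K):=\{s\}\cup\{u_B:\theta_K(B)\ge1\}\cup\{v_B:\theta_K(B)=2\}.
\]
For distinct nodes $x$ and $y$, we add an {\bf order arc} $xy$ if every $V(K)$ containing $x$ also contains $y$. These play the part of the dummy arcs of \cite{FFK}. They include all arcs $v_Bu_B$, $xs$ and $tx$. A node set is {\bf closed} if it contains $s$, avoids $t$, and is left by no order arc.

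\begin{claim}\label{closed}
The closed sets are exactly the sets $V(K)$.
\end{claim}

\Proof Each $V(K)$ is closed. By Lemma \ref{phase}, unions and intersections of sets $V(K)$ are of the same form. Let $Y$ be closed and $x\in Y$. Since $xt$ is not an order arc, some $V(K)$ contains $x$. The smallest such set consists of $x$ and the heads of the order arcs leaving $x$, so it lies in $Y$. The union of these sets over $x\in Y$ is $Y$. \FBOX

For a general preference system, we carry out this construction in the padded system and then delete the vacancies from the blocks and pieces. Vacancies are never refused, so they all lie in one block. We keep this block even if it becomes empty. Let $\cP_B$ denote the resulting set of pieces of $B$.

\begin{theorem}\label{structure}
Suppose that a preference system has a stable set. Then the blocks partition $\Est$, and the following hold.

\noindent{\bf (A)} A set $K$ is stable if and only if, for some closed set $Y$, it is the union of one piece from each block whose arc leaves $Y$.

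\noindent{\bf (B)} For each block $B$ there is a set $Z_B\subseteq E$ with $\cP_B=\{X\cap B: X\in\cF(Z_B)\}$.
\end{theorem}

\Proof The arc $a_B$ leaves $V(K)$ exactly if $B$ is active at $K$. So (A) follows from Lemma \ref{product} and Claims \ref{padstable} and \ref{closed}. For (B), take a stable set $K$ of the padded system at which $B$ is active, and put $Z_B:=Z_K-Q$. Since $Q\subseteq Z_K$, Lemma \ref{class} says that the class of $K$ consists of the paddings of the members of $\cF(Z_B)$. Now apply Lemma \ref{product}. \FBOX

\section{Computing the digraph}

We work again with two base rules, which is enough by Lemma \ref{pad} and Claim \ref{padstable}.

\subsection{A proposal algorithm}

The algorithm below repeatedly rejects a critical set of proposals. This idea is due to Irving \cite{Irving}. Critical sets of matroid intersection are used for ordered matroids by Kamiyama \cite{Kam26}, whose theorem follows from the case $F_0=\emptyset$ of the next lemma.

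\begin{lemma}\label{proposal}
Given $F_0\subseteq E$, call a stable set $K$ eligible if $F_0\subseteq R_2(K)$. With at most $|E|+1$ matroid intersection computations, one can either conclude that no eligible set exists, or find an eligible set $I$ such that $\theta_I\le\theta_K$ for every eligible $K$.
\end{lemma}

\Proof Start with $F:=F_0$. In each round, put
\[
A:=E-F,\qquad P:=A-R_1(A),\qquad A^*:=F\cup P.
\]
Consider the two matroids on $P$ with rank functions
\[
\varrho_1(X):=|X\cap S|+r^1_A(X-S\mid S\cap P),\qquad \varrho_2(X):=r^2_{A^*}(X\mid F).
\]
The matroid intersection algorithm finds a largest common independent set $I$, together with the smallest set $X\subseteq P$ minimizing $\varrho_1(P-X)+\varrho_2(X)$. The minimum equals $|I|$. If $X\ne\emptyset$, add $X$ to $F$ and begin a new round. If $X=\emptyset$, return $I$ if it is eligible, and otherwise report that no eligible set exists. There are at most $|E|+1$ rounds.

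Let $K$ be eligible. We first show that $F\subseteq R_2(K)$ holds throughout. Assume this at the start of a round. Then $K\subseteq A$, so $R_1(K)\subseteq R_1(A)$, and $P$ is disjoint from $R_1(K)$. By (\ref{stable}) it follows that $A^*\subseteq T_2(K)$.

Let $W:=X-R_2(K)$. Then $K\cap X\subseteq W$, and (\ref{stable}) gives $W\subseteq T_1(K)$ and $W\cap S\subseteq K$. The set $F\cup(X-W)$ consists of loops of $N_2(T_2(K))$, so (\ref{M1}) yields
\[
\varrho_2(W\mid X-W)=r^2_{A^*}\big(W\mid F\cup(X-W)\big)\ge r^2_{T_2(K)}(W)\ge|K\cap W|.
\]
In $N_1(A)$, the set $K$ spans $W$. Each element of $K$ outside $(K\cap W)-S$ is a loop of $N_1(A)$ or belongs to $(P-X)\cup(S\cap P)$. Therefore
\begin{align*}
\varrho_1(W\mid P-X)&=|W\cap S|+r^1_A\big(W-S\mid(P-X)\cup(S\cap P)\big)\\
&\le|W\cap S|+|(K\cap W)-S|=|K\cap W|.
\end{align*}
By these two estimates, $X-W$ is also a minimizer. Hence $W=\emptyset$, that is, $X\subseteq R_2(K)$.

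In the last round $|I|=\varrho_1(P)$, so $I$ includes $S\cap P$ and spans $N_1(A)$. By (\ref{M2}),
\[
|K|\le\rk_1(A)\le|I|=r^2_{A^*}(I\mid F)\le\rk_2(A^*)-r^2_{A^*}(F)\le\rk_2(A^*)\le\rk_2(T_2(K))=|K|.
\]
Equality holds throughout. So $I$ is a base of both $N_1(A)$ and $N_2(A^*)$, and $F$ consists of loops of $N_2(A^*)$. By Lemma \ref{basic}, $I$ is acceptable and
\[
T_1(I)\supseteq A,\qquad R_2(I)\supseteq F,\qquad R_1(I)\supseteq A-P,\qquad T_2(I)\supseteq F\cup P.
\]
Together with $S\cap P\subseteq I$, these give (\ref{stable}), and so $I$ is eligible. Finally, $K\subseteq A\subseteq T_1(I)$ and $I\subseteq A^*\subseteq T_2(K)$. Hence $R_1(K)\subseteq R_1(I)$ and $R_2(I)\subseteq R_2(K)$, which implies $\theta_I\le\theta_K$. \FBOX

\subsection{Finding the blocks and the order arcs}

\begin{theorem}\label{compute}
In time polynomial in $|E|$, one can decide whether a preference system has a stable set and, if it has, compute the blocks, the sets $Z_B$ and the digraph $D$.
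\end{theorem}

\Proof Work in the padded system. Apply Lemma \ref{proposal} with $F_0=\emptyset$, and with $F_0=\{f\}$ for each element $f$. The first run decides existence. Denote the outputs by $I_0$ and $I_f$, where they exist, and call them generators.

Let $K$ be stable. Combine $I_0$ and the sets $I_f$ with $f\in R_2(K)$ by the operation $\vee$, in any order, and let $J$ be the result. Then $\theta_J\le\theta_K$ and $R_2(J)\supseteq R_2(K)$. Since $J$ avoids $R_2(K)$, we have $J\subseteq T_1(K)$, and so $R_1(J)\subseteq R_1(K)$. Thus $\theta_J=\theta_K$. In other words, every phase vector is a maximum of phase vectors of generators.

It follows that each block is active at some generator. By Lemmas \ref{class} and \ref{product}, $e\in\Est$ holds exactly if $e$ lies in a member of $\cF(Z_I)$ for some generator $I$. This is tested by matroid intersection. Two elements of $\Est$ are in the same block exactly if their phases agree at all generators. As $Z_B$ we may take $Z_I-Q$ for a generator $I$ at which $B$ is active. Finally, every $V(K)$ is a union of sets $V(I)$ of generators, so these sets determine the order arcs. \FBOX

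\section{Cheapest families of stable sets}

Let $\ell$ be a positive integer, and let a convex function $c_e:\{0,\dots,\ell\}\to{\bf Q}\cup\{+\infty\}$ be given for each $e\in E$. The {\bf cost} of a family of $\ell$ stable sets with load $x$ is $\sum_e c_e(x(e))$. This covers linear costs together with arbitrary lower and upper bounds on the load. The problem of \cite{FFK} is the case where $c_e(0)=0$, $c_e(1)=c(e)$, and $c_e(k)=+\infty$ for $k\ge2$. There we may assume $\ell\le|E|+1$, since at most $|E|$ disjoint sets are non-empty.

We call a preference system {\bf $\ell$-decomposable} if, for all $Z\subseteq E$ and $1\le k\le\ell$, every integer vector of $k\conv\cF(Z)$ is the load of $k$ members of $\cF(Z)$. Finding such members is called {\bf splitting} the vector.

\subsection{The cost of a block}

For a block $B$ and $0\le k\le\ell$, let $\varphi_B(k)$ be the minimum of $\sum_{e\in B}c_e(x(e))$ over the loads $x$ of $k$ pieces of $B$.

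\begin{lemma}\label{convex}
In an $\ell$-decomposable system, $\varphi_B$ is convex. One weighted matroid intersection computation gives $\varphi_B(k)$ and, if this value is finite, an integer vector of $k\conv\cF(Z_B)$ whose restriction to $B$ attains it.
\end{lemma}

\Proof Let $\bar c_e$ be the piecewise linear extension of $c_e$, and let $\Pi:=\conv\cF(Z_B)$. For a real $\kappa\in[0,\ell]$, put
\[
\bar\varphi(\kappa):=\min\Big\{\sum_{e\in B}\bar c_e(x(e)):\ x\in\kappa\Pi\Big\}.
\]
The pairs $(\kappa,x)$ with $x\in\kappa\Pi$ form a convex set, so $\bar\varphi$ is convex.

Let $k$ be an integer and $N_i:=N_i^\circ(Z_B)$. The polytope $k\Pi$ arises from
\[
\{x\in k{\bf B}(N_1)\cap k{\bf B}(N_2):\ x(e)=k\hbox{ for all }e\in S\cap Z_B\}
\]
by dropping the coordinates in $Q$. The latter meets each unit box with integer corners in an integer polytope, and on such a box the objective is linear where it is finite. So $\bar\varphi(k)$ is attained at an integer vector. By decomposability and Theorem \ref{structure}(B), we get $\varphi_B(k)=\bar\varphi(k)$.

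To compute this value for $k\ge1$, replace each element of $N_i$ by $k$ parallel copies, and take the union of $k$ copies of the resulting matroid. A set is a common base of the two unions exactly if its vector of copy counts lies in $k{\bf B}(N_1)\cap k{\bf B}(N_2)$. Force all copies of the elements of $S\cap Z_B$. For $e\in B$, let $[\alpha,\beta]$ be the interval on which $c_e$ is finite. If $\alpha>k$, then $\varphi_B(k)=+\infty$. Otherwise force the first $\alpha$ copies of $e$, forbid those after the first $\beta$, and give each remaining copy, say the $j$-th, the cost $c_e(j)-c_e(j-1)$. All other costs are zero. By the convexity of the $c_e$, a cheapest common base gives the required vector. \FBOX

\subsection{The algorithm and the min-max theorem}

For a function $\pi$ on the nodes of $D$ and an arc $xy$, put $\Delta_\pi(xy):=\pi(y)-\pi(x)$. We call $\pi$ an {\bf $\ell$-potential} if $\pi(s)=0$, $\pi(t)=\ell$, and $\Delta_\pi\le0$ on the order arcs. Then $0\le\pi\le\ell$ and $0\le\Delta_\pi(a_B)\le\ell$. A {\bf flow} is a real function $z$ on the arcs that is non-negative on the order arcs and is conserved at all nodes other than $s$ and $t$. Its net outflow at $s$ is $\val(z)$. Let
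\[
\varphi_B^*(\zeta):=\max\{k\zeta-\varphi_B(k):\ k=0,\dots,\ell\}.
\]
We need the following standard case of the duality between convex cost tensions and flows \cite{Rock,AHO}.

\begin{proposition}\label{tension}
Let the functions $\varphi_B$ be convex and given by their values. The minimum of $\sum_B\varphi_B(\Delta_\pi(a_B))$ over integer $\ell$-potentials, if finite, equals the maximum of $\ell\val(z)-\sum_B\varphi^*_B(z(a_B))$ over flows. One minimum cost flow computation, with $O(\ell)$ arcs in place of each block arc, decides finiteness and finds both optima.
\end{proposition}

\begin{theorem}\label{main}
Consider an $\ell$-decomposable preference system with convex costs $c_e$.

\noindent{\bf (A)} One can decide whether there is a family of $\ell$ stable sets of finite cost and, if so, compute the cost and the load of a cheapest one. The algorithm is strongly polynomial, with a number of steps and oracle calls polynomial in $|E|$ and $\ell$. The $\ell$ stable sets themselves are obtained by splitting one vector for each block.

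\noindent{\bf (B)} If the minimum cost is finite, it equals
\[
\sum_{e\in E-\Est}c_e(0)\ +\ \max\Big\{\ell\val(z)-\sum_B\varphi_B^*(z(a_B)):\ z\hbox{ a flow in }D\Big\}.
\]
\end{theorem}

\Proof By Theorem \ref{compute}, we may assume that a stable set exists and that $D$ is at hand. The elements outside $\Est$ contribute a constant, which we ignore.

Let $K_1,\dots,K_\ell$ be stable sets, and let $Y_1,\dots,Y_\ell$ be closed sets belonging to them by Theorem \ref{structure}(A). Then $\pi(x):=|\{j:x\notin Y_j\}|$ is an integer $\ell$-potential. No block arc enters a closed set, so $a_B$ leaves exactly $\Delta_\pi(a_B)$ of the sets $Y_j$. On $B$, the load of the family is therefore the load of $\Delta_\pi(a_B)$ pieces. Hence the cost of the family is at least $\sum_B\varphi_B(\Delta_\pi(a_B))$.

Conversely, let $\pi$ be an integer $\ell$-potential. The sets $Y_j:=\{x:\pi(x)<j\}$, for $j=1,\dots,\ell$, are closed, and $a_B$ leaves exactly $k_B:=\Delta_\pi(a_B)$ of them. Choose $k_B$ pieces of $B$ attaining $\varphi_B(k_B)$, and give one to each index $j$ for which $a_B$ leaves $Y_j$. By Theorem \ref{structure}(A), the pieces given to an index $j$ form a stable set. The cost of the resulting family is $\sum_B\varphi_B(k_B)$.

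So our problem is equivalent to the minimization in Proposition \ref{tension}. By Lemma \ref{convex}, the functions $\varphi_B$ are convex and can be tabulated. This proves (B) and yields an optimal $\pi$. On each block $B$, the optimal load is given by the vector that Lemma \ref{convex} supplies for $k_B$. Splitting that vector and intersecting the resulting sets with $B$ gives the pieces. \FBOX

For disjoint packings in a bipartite graph with strict rankings, a non-empty block $B$ is its own only piece, and $\varphi_B^*(\zeta)=\max\{0,\zeta-\sum_{e\in B}c(e)\}$. So (B) takes the form of the surplus formula in \cite[Theorem 6.1]{FFK}.

\begin{corollary}\label{cases}
In each of the following cases, a cheapest family of $\ell$ stable sets can be found in strongly polynomial time. In particular, so can $\ell$ disjoint stable sets of least total cost.

\noindent{\bf (a)} $\ell=1$, with any two regular rules and any $S$.

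\noindent{\bf (b)} $S=E$, with any two regular rules.

\noindent{\bf (c)} One of the two regular rules is single-valued.

\noindent{\bf (d)} Both rules are ordered laminar matroids, each given by upper quotas on a laminar family. This includes bipartite matchings and $b$-matchings with ties on both sides, for any $S$.
\end{corollary}

\Proof In case (a), the integer vectors of $\conv\cF(Z)$ are incidence vectors of members of $\cF(Z)$. In cases (b) and (c), $\cF(Z)$ has at most one member. So decomposability and splitting are trivial in these cases.

In case (d), let $\Pi$ be the polytope of common independent sets. It is described by $0\le x\le1$ and the quota inequalities. We use the argument of Baum and Trotter \cite{BT}. For an integer vector $x\in k\Pi$, the set $\{y\in\Pi: x-y\in(k-1)\Pi\}$ contains $x/k$. It is defined by integer lower and upper bounds on two laminar families, so a flow computation finds an integer vector in it. Repeating this step writes $x$ as the load of $k$ common independent sets. The members of $\cC_i(Z)$ maximize a linear function over the independent subsets of $Z$, so $\conv\cF(Z)$ is a face of $\Pi$. If $x/k$ lies in this face, then so do all $k$ sets found. \FBOX

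\subsection{The polytope of stable sets}

The next result needs no decomposability.

\begin{corollary}\label{polytope}
Suppose that a stable set exists. A vector $x$ lies in the convex hull of the stable sets if and only if it vanishes outside $\Est$ and, for some real $1$-potential $\pi$, its restriction to each block $B$ lies in $\Delta_\pi(a_B)\conv\cP_B$.
\end{corollary}

\Proof These vectors form a convex set, which contains the stable sets by Theorem \ref{structure}. Conversely, given $x$ and $\pi$, choose $\lambda\in(0,1]$ uniformly at random. The arc $a_B$ leaves the closed set $\{\pi<\lambda\}$ with probability $\Delta_\pi(a_B)$. When it does, choose a random piece of $B$ with expectation $x|_B/\Delta_\pi(a_B)$. The result is a random stable set with expectation $x$. \FBOX

\begin{remark}{\em
Theorem \ref{main} cannot be obtained by optimizing over $\ell$ times this polytope, even for matchings. Take the graph formed by three openly disjoint paths of length three between two nodes, which also appears in \cite{FFK}. It has three perfect matchings. Any two of them meet, and no edge lies in all three. Now double every edge. Let side 1 prefer all first copies and side 2 all second copies, and let everything else be tied.

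The strongly stable matchings are the six perfect matchings that use copies of one kind only. Indeed, the graph is connected and each edge lies in a perfect matching. So if a perfect matching uses both kinds, some edge joins a node of side 1 covered by a second copy to a node of side 2 covered by a first copy, and its first copy is blocking. Giving the six matchings weight $1/2$ yields a fractional packing of value 3. But no three of them are disjoint.}
\end{remark}

\section{The poset of blocks}

For strict rankings, stable matchings are the maximal antichains of a poset on $\Est$ \cite{FFK}. We now extend this to every preference system that has a stable set. Write $B\prec B'$ if $u_{B'}v_B$ is an order arc.

\begin{theorem}\label{poset}
The relation $\prec$ is a strict partial order on the blocks. A set is stable if and only if it is the union of one piece from each member of a maximal antichain.
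\end{theorem}

\Proof Work in the padded system. The relation is irreflexive because every block is active at some stable set. It is transitive because every $V(K)$ containing $v_{B'}$ contains $u_{B'}$.

The blocks active at a stable set form an antichain. Conversely, let $\cal A$ be a non-empty antichain. For each $B\in{\cal A}$, take the smallest closed set containing $u_B$. The union of these sets is closed and contains no $v_B$ with $B\in{\cal A}$. So all members of $\cal A$ are active at one stable set.

Finally, the set of blocks active at one stable set cannot properly include the set of blocks active at another. Every block has a non-empty piece, so Lemma \ref{product} would otherwise give stable sets of different sizes. Hence the sets of active blocks are exactly the maximal antichains. \FBOX

Let $\nu_B$ be the largest number of pairwise disjoint pieces of $B$, with $\nu_B=+\infty$ if $\emptyset\in\cP_B$. Let $\kappa_B$ be the least number of pieces covering $B$.

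\begin{corollary}
The maximum number of pairwise disjoint stable sets (repetitions of $\emptyset$ being allowed) is the minimum of $\sum_{B\in{\cal T}}\nu_B$ over the sets $\cal T$ of blocks that meet every maximal antichain. The minimum number of stable sets covering $\Est$ is the maximum of $\sum_{B\in{\cal K}}\kappa_B$ over the chains $\cal K$ of blocks.
\end{corollary}

\Proof In both statements, $\max\le\min$ follows from Theorem \ref{poset}.

For the first, we use the shortest path argument of \cite[Theorem 2.1]{FFK}. Give $a_B$ length $\nu_B$, and give the order arcs length 0. The blocks on any $st$-path meet every maximal antichain. So if an integer $\ell$ is at most the minimum, then the distance of $t$ from $s$ is at least $\ell$. The distances from $s$, truncated at $\ell$, form an $\ell$-potential with $\Delta_\pi(a_B)\le\nu_B$. Distributing disjoint pieces over its level sets gives $\ell$ disjoint stable sets.

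For the second, let $k$ be the maximum. By the weighted version of Mirsky's theorem \cite[Chapter 14]{Schrijver}, there are $k$ antichains such that each $B$ lies in at least $\kappa_B$ of them. Extend them to maximal antichains, and distribute covering pieces of each block among the antichains containing it. \FBOX

\section{The border of tractability}

Call a class of matroids {\bf complete} if it is closed under isomorphism, minors, direct sums and parallel extensions. A pair $(\cM_1,\cM_2)$ of complete classes has the {\bf K\H{o}nig property} if the following holds for all $M_1\in\cM_1$ and $M_2\in\cM_2$ on a common ground set and for all $k$. If the ground set can be partitioned into $k$ bases of $M_1$ and also into $k$ bases of $M_2$, then it can be partitioned into $k$ common bases.

For example, two classes of strongly base orderable matroids have this property \cite{DM}. It fails, with $k=2$, for the graphic matroid of $K_4$ and the partition matroid of its three perfect matchings. In this section, matroids are given by independence oracles. In the hard instances below, these oracles can be implemented in polynomial time.

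\begin{theorem}\label{dichotomy}
Let $\cM_1$ and $\cM_2$ be complete classes. Consider the preference systems in which side $i$ is an ordered matroid from $\cM_i$.

\noindent{\bf (A)} If the pair has the K\H{o}nig property, then these systems are $\ell$-decomposable for every $\ell$. So the least total cost of $\ell$ disjoint stable sets, and the union of an optimal family, can be computed in strongly polynomial time.

\noindent{\bf (B)} If the K\H{o}nig property fails for some $k$, then computing the least total cost of $k$ disjoint strongly stable sets is NP-hard for this fixed $k$. This holds even if all elements are tied and $k$ disjoint strongly stable sets are known to exist.
\end{theorem}

\Proof (A) For a tie $X$ of side $i$, let $X'$ be the set of strictly better elements. By the greedy algorithm, $\cC_i(Z)$ is the set of bases of the direct sum, over all ties $X$, of the minors $(M_i/(Z\cap X'))|(Z\cap X)$. This matroid $N_i$ belongs to $\cM_i$.

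Let $x$ be an integer vector of $k\conv\cF(Z)$. Replace each element $e$ by $x(e)$ parallel copies in both $N_1$ and $N_2$. Since $x\in k{\bf B}(N_i)$, the new ground set can be partitioned into $k$ bases of either matroid, and hence into $k$ common bases. For $e\in S\cap Z$ we have $x(e)=k$, so each of these bases contains a copy of $e$. This splits $x$, and Theorem \ref{main} applies.

\medskip
(B) Suppose that all elements are tied and a common base exists. Then every common base is strongly stable, since neither side demands anything. The two rules are base rules, so by Lemma \ref{exchange} there are no smaller stable sets. It therefore suffices to prove hardness for common bases.

Fix a counterexample $M_1,M_2$ with ground set $G=\{e_1,\dots,e_n\}$. Both matroids have rank $n/k>0$, so both classes contain all uniform matroids of rank one. Let $\Sigma$ be the set of loads of $k$ common bases of $M_1$ and $M_2$. The all-one vector $\bf 1$ is not in $\Sigma$. It is in the convex hull of $\Sigma$, because ${\bf 1}/k\in{\bf B}(M_1)\cap{\bf B}(M_2)$.

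\begin{claim}\label{gadget}
There are an element $z\in G$, a set $G_1\subseteq G-z$, an integer $d$ with $2\le d\le k$, and a rational affine function $g$ with the following property. On
\[
\Sigma':=\{x\in\Sigma:\ x(e)=1\hbox{ for all }e\in G_1,\ x(z)\le d\}
\]
the function $g$ is non-negative, and the values of $x(z)$ at its zeros are exactly $0$ and $d$.
\end{claim}

\Proof Let $\Sigma_j:=\{x\in\Sigma: x(e_1)=\dots=x(e_j)=1\}$, so that $\Sigma_0=\Sigma$ and $\Sigma_n=\emptyset$. Take the least $j$ for which $\bf 1$ is outside the convex hull of $\Sigma_j$. Put $z:=e_j$ and $G_1:=\{e_1,\dots,e_{j-1}\}$. Choose a rational vector $w$ with $w\cdot(x-{\bf 1})>0$ for all $x\in\Sigma_j$, and let
\[
\psi(p):=\min\{w\cdot(x-{\bf 1}):\ x\in\Sigma_{j-1},\ x(z)=p\}\qquad(p=0,\dots,k),
\]
where the minimum of the empty set is $+\infty$. Then $\psi(1)>0$.

The vector $\bf 1$ is a convex combination of members of $\Sigma_{j-1}$, not all of which have $x(z)=1$. So $\psi$ is finite at $0$ and at some $p\ge2$. Let $\lambda$ be the minimum of $(\psi(p)-\psi(0))/p$ over $p\ge1$, and let $d$ be the least $p$ attaining it. Define
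\[
g(x):=w\cdot(x-{\bf 1})-\psi(0)-\lambda x(z).
\]
On $\Sigma_{j-1}$, this function is non-negative. It has zeros with $x(z)=0$ and with $x(z)=d$, and none with $0<x(z)<d$. By averaging, $g({\bf 1})\ge0$. Thus $\psi(0)+\lambda\le0<\psi(1)$, and so $d\ne1$. \FBOX

We reduce from the NP-complete problem of exact cover by triples \cite{GJ}. Given an instance, build a bipartite graph $H$ with colour classes $U$ and $W$ as follows.
\begin{itemize}
\item For each point $p$, take nodes $u_p\in U$ and $w_p\in W$.
\item For each triple $\tau$, take a 6-cycle on nodes $u_{\tau,p}\in U$ and $w_{\tau,p}\in W$, where $p\in\tau$. Its edges have the upper bounds $1$ and $d-1$ alternately.
\item For $p\in\tau$, add the {\bf special} edges $u_pw_{\tau,p}$ and $u_{\tau,p}w_p$.
\item Add a perfect matching of new edges between $U$ and $W$, each with lower and upper bound $k-d$.
\end{itemize}
Call a non-negative integer function $y$ on the edges {\bf good} if it respects the bounds, sums to $k$ at every node, and takes only the values $0$ and $d$ on special edges.

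For a good $y$, there are two possibilities at a node of a 6-cycle. Either its special edge has value $d$ and both cycle edges have value 0, or its special edge has value 0 and both cycle edges are at their positive upper bounds. The same possibility must occur at all six nodes of the cycle. Since exactly one special edge at $u_p$ has value $d$, the triples of the first kind form an exact cover. Conversely, every exact cover gives a good $y$ in this way.

Next we define matroids $\widetilde M_i\in\cM_i$. Start with the two partition matroids of $H$, where the classes of $\widetilde M_1$ are the stars of $U$ and those of $\widetilde M_2$ are the stars of $W$. Replace each special edge $f=uw$ by a new copy $G_f$ of $G-z$ and two new elements $z_f^1,z_f^2$. The element $z_f^2$ takes the place of $f$ in the star of $u$, and $z_f^1$ takes its place in the star of $w$. For $i=1,2$, add to $\widetilde M_i$, as a direct summand, a copy of $M_i$ on $G_f+z_f^i$, in which $z_f^i$ stands for $z$.

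Since $M_1$ and $M_2$ have equal rank, a common base contains both or neither of $z_f^1$ and $z_f^2$. So a common base of $\widetilde M_1$ and $\widetilde M_2$ amounts to a perfect matching of $H$ together with, for each special edge $f$, a common base of $M_1$ and $M_2$ that contains $z$ exactly if the matching uses $f$. The loads of $k$ common bases therefore correspond to the following data: a non-negative integer function $y$ summing to $k$ at each node, and vectors $x_f\in\Sigma$ with $x_f(z)=y(f)$. Indeed, K\H{o}nig's edge-colouring theorem decomposes $y$ into $k$ perfect matchings, and the $k$ bases forming $x_f$ can be ordered to agree with them.

Impose the bounds of $H$ on $y$ and the bounds defining $\Sigma'$ on each $x_f$. Write all these bounds on the load $x$ as $\alpha\le x\le\beta$, where $0\le\alpha\le\beta\le k$. Let
\[
\widetilde g(x):=\sum_f g(x_f)=\gamma+\sum_e\gamma_e\,x(e).
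\]
By Claim \ref{gadget}, a good $y$ exists if and only if some load $x$ satisfies $\alpha\le x\le\beta$ and $\widetilde g(x)\le0$.

Finally, choose $\Lambda>|\gamma|+k\sum_e|\gamma_e|$, and replace each element $e$ by $k$ parallel copies in both matroids. Of these, $\alpha(e)$ are cheap, with cost $\gamma_e-\Lambda$, and $k-\beta(e)$ are expensive, with cost $\gamma_e+\Lambda$. The others have cost $\gamma_e$. The added perfect matching of $H$ extends to a common base, because by Claim \ref{gadget} some common base of $M_1$ and $M_2$ avoids $z$. So $k$ disjoint common bases exist. If such a family has copy counts $x$, then its cost is
\[
\widetilde g(x)+\Lambda h-\gamma-\Lambda\sum_e\alpha(e),
\]
where $h$ counts the unused cheap copies and the used expensive ones. This is at most $-\gamma-\Lambda\sum_e\alpha(e)$ exactly if $h=0$ and $\widetilde g(x)\le0$. Hence the optimum reaches this threshold if and only if an exact cover exists. Adding a constant makes all costs non-negative. \FBOX

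\begin{corollary}\label{free}
Assume ${\rm P}\ne{\rm NP}$, and let $\cM_1,\cM_2$ be complete classes. For ordered matroids from these classes and arbitrary $S$, one can find $\ell$ disjoint stable sets of least total cost in polynomial time if and only if, for matroids from these classes, one can find $\ell$ disjoint common bases of least total cost in polynomial time.
\end{corollary}

\Proof Once a common base is known to exist, the second problem is the special case of the first in which all elements are tied and $S=\emptyset$. Conversely, suppose that the second problem is polynomial. The hard instances of Theorem \ref{dichotomy}(B) are instances of it, so the K\H{o}nig property holds. By the proof of part (A), splitting a vector is also an instance of the second problem. Now Theorem \ref{main} applies. \FBOX

\begin{remark}{\em
We do not know whether the K\H{o}nig property alone gives a polynomial algorithm for splitting. This is why Theorem \ref{dichotomy}(A) provides the cost and the union of an optimal family, while its members require a splitting routine such as the one in Corollary \ref{cases}(d). By Corollary \ref{free}, the remaining question concerns common bases only and does not involve stability.}
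\end{remark}

\end{document}
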